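# Distribution of central binomial sums modulo a prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime, and for $m$ prime to $p$ put $S_p(m)=\sum_{k=1}^{p-1}\binom{2k}k/(km^k)$. Modulo $p$ these sums include the Fermat quotients of $2$ and $3$ and a multiple of the Fibonacci quotient. We study their distribution as $m$ varies, and show that the normalized Weyl sums $W_p(t)$ satisfy
$$\sum_{t=0}^{p-1}|W_p(t)|^{16}\le C$$
with an absolute constant $C$. So the number of frequencies at which equidistribution can fail by a given amount is bounded independently of $p$. We also prove that $|W_p(t)|\le 1-c$ for every $t\not\equiv0\pmod p$, where $c>0$ is absolute. Both estimates have analogues for the character sums $\sum_{x=1}^{p-1}\chi(a-x^p)$ modulo $p^2$, whose length is the square root of the modulus.

2020 *Mathematics Subject Classification.* Primary 11B65, 11L07; Secondary 11A07, 11B39, 11K38, 11L40.

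## 1. Introduction

For an odd prime $p$ and an integer $m$ with $p\nmid m$, set
$$S_p(m)=\sum_{k=1}^{p-1}\frac{\binom{2k}k}{km^k}.$$
In 2006 H. Pan and Z. W. Sun [13] found that $S_p(1)\equiv0\pmod p$ when $p>3$. Z. W. Sun and R. Tauraso [15, Theorem 1.2] then treated all $m$. Their result is
$$\frac12\sum_{k=1}^{p-1}(-1)^k\frac{\binom{2k}k}{km^{k-1}}\equiv\frac{m^p-\alpha^p-\beta^p}p\pmod p,\tag{1.1}$$
where $\alpha$ and $\beta$ are the roots of $x^2-mx-m$. For $p>5$ they deduced that
$$S_p(2)\equiv\frac{2^{p-1}-1}p,\qquad S_p(3)\equiv\frac{3^{p-1}-1}p,\qquad S_p(-1)\equiv-5\,\frac{F_{p-(\frac p5)}}p\pmod p,$$
where $F_n$ is the $n$th Fibonacci number. Thus $S_p(2)$ detects Wieferich primes and $S_p(-1)$ detects Wall–Sun–Sun primes.

The usual heuristics for such primes assume that these residues are uniformly distributed, and (1.1) does not tell us whether they are. For fixed $m$ the first results are very recent. H. Bachmann [1] proved that $S_p(2)\not\equiv0\pmod p$ for infinitely many $p$, and Y. Nishibuchi [12] proved that $S_p(-1)\not\equiv0\pmod p$ for a positive proportion of $p$.

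In this paper we fix $p$ and let $m$ vary. We regard $S_p(m)$ as an element of $\mathbb F_p$, write $e_p(x)=e^{2\pi ix/p}$, and define
$$W_p(t)=\frac1{p-1}\sum_{m=1}^{p-1}e_p(tS_p(m)).$$
Throughout, the constants implied by $\ll$ and $O(\cdot)$ are absolute. Here is our main result.

**Theorem 1.1.** *There are absolute constants $C,c>0$ such that for every odd prime $p$ we have*
$$\sum_{t=0}^{p-1}|W_p(t)|^{16}\le C\tag{1.2}$$
*and*
$$|W_p(t)|\le1-c\qquad\text{for } t=1,\ldots,p-1.\tag{1.3}$$
*In particular, for any $\eta>0$ at most $C\eta^{-16}$ residues $t$ satisfy $|W_p(t)|\ge\eta$.*

*Remark* 1.1. Let $\mathcal L(x)=\sum_{k=1}^{p-1}x^k/k$ be the truncated logarithm. If $x(1-x)=1/m$, then $S_p(m)=2\mathcal L(x)$ (cf. [9]). This polynomial has degree $p-1$, so Weil's bound gives nothing.

The earlier work known to us concerns $x\in\mathbb F_p$, which accounts for about half of the $m$. D. A. Mit'kin [11] and D. R. Heath-Brown [3] showed that $\mathcal L$ takes each value $O(p^{2/3})$ times on $\mathbb F_p$. The work of Heath-Brown and S. V. Konyagin [4] gives
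$$\sum_{t=0}^{p-1}\Big|\frac1p\sum_{x\in\mathbb F_p}e_p(t\mathcal L(x))\Big|^2\ll p^{1/2},$$
and I. D. Shkredov [14] lowered the exponent slightly. These estimates allow a power of $p$ of exceptional frequencies, and they do not give a bound such as (1.3).

For $a\in\mathbb F_p^\times$ define the discrepancy
$$D_p(a)=\max_I\bigg|\frac{\#\{1\le m<p:\ aS_p(m)\in I\}}{p-1}-\frac{|I|}p\bigg|,$$
where $I$ runs over all sets of consecutive residues modulo $p$.

**Corollary 1.1.** *Let $p$ be an odd prime.*

(i) *If $0<\eta\le1$, then $D_p(a)\le\eta$ for all but $O(\eta^{-16}\log^{16}(2/\eta))$ elements $a\in\mathbb F_p^\times$.*

(ii) *For any nonempty set $A\subseteq\mathbb F_p^\times$ we have*
$$\frac1{|A|}\sum_{a\in A}D_p(a)\ll\frac{\log(2|A|)}{|A|^{1/16}}.$$
*So the residues $aS_p(m)$ with $a\in A$ and $1\le m<p$ become equidistributed whenever $|A|\to\infty$, however slowly.*

**Corollary 1.2.** *Let $p$ be an odd prime, and let $n\ge16$, $a_1,\ldots,a_n\in\mathbb F_p^\times$ and $b\in\mathbb F_p$. The number $R$ of tuples $(m_1,\ldots,m_n)\in\{1,\ldots,p-1\}^n$ with $\sum_{i=1}^na_iS_p(m_i)=b$ satisfies*
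$$\bigg|\frac{pR}{(p-1)^n}-1\bigg|\le C(1-c)^{n-16}.$$

J. Bourgain asked for a nontrivial bound on $\sum_{x\in H}\chi(a+x)$ when $H$ is a subgroup of $\mathbb F_p^\times$ of order about $\sqrt p$ (see [2]). Modulo $p^2$ the corresponding subgroup is the group of $p$th powers. Expanding into Jacobi sums then gives the bound $p$, which is trivial. Our second theorem goes below this.

**Theorem 1.2.** *There are absolute constants $C',c'>0$ such that for every odd prime $p$ and every integer $a$ with $p\nmid a$ we have*
$$\sum_{\chi\bmod p^2}\bigg|\frac1p\sum_{x=1}^{p-1}\chi(a-x^p)\bigg|^{16}\le C',\tag{1.4}$$
*and every nonprincipal Dirichlet character $\chi$ modulo $p^2$ satisfies*
$$\bigg|\sum_{x=1}^{p-1}\chi(a-x^p)\bigg|\le(1-c')p.\tag{1.5}$$

*Remark* 1.2. For subgroups of $\mathbb F_p^\times$, moments of such sums are known to be governed by collinear triples; see [8]. Our sums live modulo $p^2$. We turn them into sums over slopes in the plane $\mathbb F_p^2$ and then apply the recent incidence theorem of M. Lewko [7].

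We expect that there are no exceptional frequencies at all.

**Conjecture 1.1.** *For each $\delta>0$ and all sufficiently large primes $p$, we have $|W_p(t)|\le p^{-1/2+\delta}$ whenever $p\nmid t$.*

Theorem 1.1 falls short of full equidistribution. We cannot show that a given frequency, such as $t=1$, is not one of the boundedly many exceptions. We also obtain nothing new for fixed $m$.

Section 2 contains a general estimate for character sums over cross-ratios. In Section 3 we check its hypothesis for two groups of roots of unity. Section 4 is devoted to Theorem 1.1 and its corollaries, and Section 5 to Theorem 1.2.

## 2. An auxiliary theorem

From now on $p$ is an odd prime. Let $\mathcal O$ be the ring of integers of the unramified quadratic extension of $\mathbb Q_p$, and let $\sigma$ be its Frobenius automorphism. A bar denotes reduction modulo $p$. For $u\in\mathbb F_{p^2}^\times$ let $[u]\in\mathcal O$ be the root of unity that reduces to $u$. The congruence
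$$z\equiv[\bar z]\,(1+p\lambda(z))\pmod{p^2}$$
defines a homomorphism $\lambda:\mathcal O^\times\to\mathbb F_{p^2}$. It vanishes on roots of unity, maps $\mathbb Z_p^\times$ into $\mathbb F_p$, and satisfies $\lambda(1+ps)=\bar s$. Since $z^p\equiv[\bar z]^p=\sigma[\bar z]\pmod{p^2}$, we have
$$\lambda(\sigma z)=\lambda(z)^p\qquad\text{and}\qquad\frac{\sigma z}{z^p}\equiv1+p\lambda(z)^p\pmod{p^2}.\tag{2.1}$$
The Dirichlet characters modulo $p^2$, viewed on $\mathbb Z_p^\times$, are
$$\chi_{\psi,t}(z)=\psi(\bar z)\,e_p(t\lambda(z)),$$
where $\psi$ is a character of $\mathbb F_p^\times$ and $t\in\mathbb F_p$.

Put $G=\mathrm{PGL}_2(\mathbb F_p)$. By a *section* we mean a subset of $\mathbb P^1(\mathbb Z_p)$ whose points are distinct modulo $p$. For $K\ge1$, we call a section $X$ *$K$-generic* if there is a set $\mathcal E\subseteq G$ with $|\mathcal E|\le Kp^2$ that has the following property:

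> For each $\gamma\in\mathrm{PGL}_2(\mathbb Z_p)$ with $\bar\gamma\notin\mathcal E$, there are at most $Kp^{2/3}$ points $x\in X$ such that $\gamma x$ is congruent modulo $p^2$ to a point of $X$.

We write the cross-ratio as
$$\operatorname{cr}(x_1,y_1,x_2,y_2)=\frac{(x_1-y_1)(x_2-y_2)}{(x_2-y_1)(x_1-y_2)}.$$
It is a unit if the four points are distinct modulo $p$. A star on a sum restricts it to such quadruples.

**Theorem 2.1.** *Let $X$ and $Y$ be $K$-generic sections. For a character $\chi$ modulo $p^2$ put*
$$M(\chi)=\frac1{p^4}\mathop{{\sum}^*}_{x_1,x_2\in X,\ y_1,y_2\in Y}\chi\big(\operatorname{cr}(x_1,y_1,x_2,y_2)\big).$$
*Then*
$$\sum_{\chi\bmod p^2}|M(\chi)|^4\ll K^3.\tag{2.2}$$

We need the following theorem from Lewko's preprint [7]; it also appears in [10, Theorem 1.1]. There is an absolute constant $C_0$ such that any $r$ points and any $l$ lines in $\mathbb F_p^2$ have at most
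$$C_0\Big(r^{2/3}l^{2/3}+r+l+\frac{rl}p\Big)\tag{2.3}$$
incidences.

**Lemma 2.1.** *Let $\mathcal P\subseteq\mathbb F_p^2$ have at most $2p$ points. Suppose that $n_L=|\mathcal P\cap L|\le2Kp^{2/3}$ for every line $L$. Then $\sum_Ln_L^{5/2}\ll K^{3/2}p^2$.*

*Proof.* Let $l_k$ be the number of lines with $n_L\ge k$. By (2.3),
$$kl_k\le C_0\big((2p)^{2/3}l_k^{2/3}+2p+3l_k\big).$$
For $k\ge6C_0$ this yields $l_k\ll p^2/k^3+p/k$. The same bound holds for $1\le k<6C_0$, because there are only $p^2+p$ lines. Letting $k$ run over the powers $1,2,4,\ldots$ up to $2Kp^{2/3}$, we obtain
$$\sum_Ln_L^{5/2}\ll\sum_k\big(p^2k^{-1/2}+pk^{3/2}\big)\ll K^{3/2}p^2.\qquad\square$$

*Proof of Theorem 2.1.* We treat $X$ and $Y$ as disjoint index sets, even if they have points in common. For a function $f$ on $\mathbb F_p$ write $\|f\|=(\sum_t|f(t)|^2)^{1/2}$. Put
$$N(t)=\sum_\psi|M(\chi_{\psi,t})|^2.$$
The left-hand side of (2.2) is at most $\|N\|^2$. So it suffices to show that $\|N\|\ll K^{3/2}$.

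(i) We first expand $N(t)$. By orthogonality, the sum over $\psi$ keeps only those pairs of quadruples whose cross-ratios agree modulo $p$. Two quadruples of distinct points of $\mathbb P^1(\mathbb F_p)$ have the same cross-ratio if and only if some $g\in G$ carries the first to the second, and then $g$ is unique.

For $g\in G$ let $X_g$ be the set of $x\in X$ such that $g\bar x$ is the reduction of a point of $X$, and call that point $x^g$. Define $Y_g$ and $y^g$ in the same way. Then
$$N(t)=\frac{p-1}{p^8}\sum_{g\in G}\ \sum_{y_2\in Y_g}N_{g,y_2}(t),\tag{2.4}$$
where
$$N_{g,y_2}(t)=\mathop{{\sum}^*}_{x_1,x_2\in X_g,\ y_1\in Y_g}e_p\bigg(t\lambda\Big(\frac{\operatorname{cr}(x_1,y_1,x_2,y_2)}{\operatorname{cr}(x_1^g,y_1^g,x_2^g,y_2^g)}\Big)\bigg).$$

At most $2Kp^2$ elements $g$ lie in the exceptional set of $X$ or of $Y$. For these we use $|N_{g,y_2}(t)|\le p^3$. Their total contribution to (2.4) is $O(K/p)$ for each $t$, and hence has norm $O(K/\sqrt p)$.

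(ii) Now fix any other $g$, and fix $y_2\in Y_g$. There are $\gamma_1,\gamma_2\in\mathrm{PGL}_2(\mathbb Z_p)$ with
$$\gamma_1y_2=\infty,\qquad\gamma_2y_2^g=\infty,\qquad\bar\gamma_2g=\bar\gamma_1.$$
Indeed, the first two conditions can be met by transitivity. Then $\bar\gamma_1g^{-1}\bar\gamma_2^{-1}$ is an affine map, and we compose $\gamma_2$ on the left with an affine lift of it.

Let $w$ be a point of $X_g$ or $Y_g$ with $\bar w\ne\bar y_2$. The numbers $z_w=\gamma_1w$ and $z'_w=\gamma_2w^g$ lie in $\mathbb Z_p$ and are congruent modulo $p$. So we may define
$$P(w)=\Big(z_w,\ \frac{z_w-z'_w}p\Big)\bmod p\ \in\mathbb F_p^2.$$
Distinct points of $X_g$ have distinct images, and so do distinct points of $Y_g$. The set $\mathcal P$ of all the points $P(w)$ has at most $2p$ elements.

When $\bar x\ne\bar y$, let $s(x,y)$ be the slope of the line through $P(x)$ and $P(y)$. Then
$$\frac{z_x-z_y}{z'_x-z'_y}\equiv1+p\,s(x,y)\pmod{p^2}.\tag{2.5}$$
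The cross-ratio is invariant under $\gamma_1$ and $\gamma_2$, and $\operatorname{cr}(x_1,y_1,x_2,\infty)=(x_1-y_1)/(x_2-y_1)$. Therefore
$$N_{g,y_2}(t)=\mathop{{\sum}^*}_{x_1,x_2,y_1}e_p\big(t(s(x_1,y_1)-s(x_2,y_1))\big).\tag{2.6}$$

We claim that Lemma 2.1 applies to $\mathcal P$. A vertical line contains at most two points of $\mathcal P$. Consider the line with slope $a$ and intercept $b$, where $a,b\in\mathbb Z$, and put $\theta(z)=(1-pa)z-pb$. If $P(w)$ lies on this line, then $z'_w\equiv\theta(z_w)\pmod{p^2}$, that is,
$$w^g\equiv\gamma_2^{-1}\theta\gamma_1w\pmod{p^2}.$$
The map $\gamma_2^{-1}\theta\gamma_1$ reduces to $g$. By genericity, the line contains at most $2Kp^{2/3}$ points of $\mathcal P$. This proves the claim.

(iii) For $y\in Y_g\setminus\{y_2\}$ and $s\in\mathbb F_p$, let $\nu_y(s)$ be the number of $x\in X_g$ with $\bar x\ne\bar y,\bar y_2$ and $s(x,y)=s$. Put
$$\hat\nu_y(t)=\frac1p\sum_{s\in\mathbb F_p}\nu_y(s)e_p(ts).$$
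Adding the terms with $x_1=x_2$ to (2.6), we see that $N_{g,y_2}(t)$ is real and that
$$N_{g,y_2}(t)\le p^2\sum_y|\hat\nu_y(t)|^2.$$
Since $|\hat\nu_y(t)|\le1$, the Hausdorff–Young inequality gives
$$\sum_t|\hat\nu_y(t)|^4\le\sum_t|\hat\nu_y(t)|^3\le\Big(\frac1p\sum_s\nu_y(s)^{3/2}\Big)^2.$$
By the triangle inequality and Lemma 2.1,
$$\Big\|p^2\sum_y|\hat\nu_y|^2\Big\|\le p\sum_y\sum_s\nu_y(s)^{3/2}\le p\sum_Ln_L^{5/2}\ll K^{3/2}p^3.$$

There are $O(p^4)$ pairs $(g,y_2)$. As $N(t)\ge0$, it follows from (2.4) that
$$\|N\|\ll p^{-7}\cdot p^4\cdot K^{3/2}p^3+\frac K{\sqrt p}\ll K^{3/2}.\qquad\square$$

**Corollary 2.1.** *Let $X$ and $Y$ be $K$-generic sections, and let $\Xi$ be a set of characters modulo $p^2$. For each $\chi\in\Xi$ let $h_\chi:X\times Y\to\mathbb C$ satisfy $|h_\chi(x,y)|=1$ if $\bar x\ne\bar y$, and $h_\chi(x,y)=0$ otherwise. Assume that*
$$\frac{h_\chi(x_1,y_1)\,h_\chi(x_2,y_2)}{h_\chi(x_2,y_1)\,h_\chi(x_1,y_2)}=\chi\big(\operatorname{cr}(x_1,y_1,x_2,y_2)\big)\tag{2.7}$$
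*whenever the four points are distinct modulo $p$. Then*
$$\sum_{\chi\in\Xi}\bigg|\frac1{p^2}\sum_{x\in X}\sum_{y\in Y}h_\chi(x,y)\bigg|^{16}\ll K^3.$$

*Proof.* Two applications of the Cauchy–Schwarz inequality give
$$\Big|\sum_{x,y}h_\chi(x,y)\Big|^4\le|X|^2|Y|^2\sum_{x_1,x_2,y_1,y_2}h_\chi(x_1,y_1)\,h_\chi(x_2,y_2)\,\overline{h_\chi(x_2,y_1)\,h_\chi(x_1,y_2)},$$
where the long bar is complex conjugation. The terms with $x_1=x_2$ or $y_1=y_2$ contribute $O(p^3)$ to the last sum, and the other terms add up to $p^4M(\chi)$. Hence
$$\Big|p^{-2}\sum_{x,y}h_\chi(x,y)\Big|^{16}\ll|M(\chi)|^4+p^{-4}.$$
Now sum over $\chi$ and use (2.2). $\square$

*Remark* 2.1. (a) For the $(p-1)$th roots of unity and an affine map $g$, congruence (2.5) is a form of M. Kontsevich's four-term equation [5] for the truncated logarithm.

(b) Step (iii) alone cannot remove the exceptional frequencies. The points $(x,x^2)$ with $0\le x\le p/10$ have no three on a line, yet all their slopes lie in $[0,p/5]$.

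## 3. Two generic sections

For $\varepsilon\in\{1,-1\}$ let
$$T_\varepsilon=\{u\in\mathbb F_{p^2}^\times:\ u^p=u^\varepsilon\}.$$
This is a cyclic group of order $p-\varepsilon$. The next lemma adapts the use of Stepanov's method in [3] and [11].

**Lemma 3.1.** *Let $B_0,B_1,B_2\in\mathcal O^\times$, and assume that $b_1=\bar B_1$ and $b_2=\bar B_2$ are distinct. Then there are $O(p^{2/3})$ elements $u\in T_\varepsilon\setminus\{b_1,b_2\}$ with*
$$\lambda\Big(B_0\,\frac{[u]-B_1}{[u]-B_2}\Big)=0.\tag{3.1}$$

*Proof.* We may assume that $p>11^3$.

(i) We first turn (3.1) into a polynomial equation. For $i=1,2$ put $\beta_i=b_i^p$, and let $f_i\in\mathbb F_{p^2}[x]$ be the reduction of
$$\frac{x^p-\sigma B_i-(x-B_i)^p}p\in\mathcal O[x].$$
By (2.1) we have $\lambda([u]-B_i)^p=f_i(u)/(u^p-\beta_i)$. So every solution of (3.1) is a root of
$$F(x)=(x^p-\beta_2)f_1(x)-(x^p-\beta_1)f_2(x)+\lambda(B_0)^p(x^p-\beta_1)(x^p-\beta_2),$$
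which has degree at most $2p$.

Put $q(x)=(x-b_1)(x-b_2)$. From $f_i'(x)=x^{p-1}-(x-b_i)^{p-1}$ we get
$$F'(x)=(\beta_1-\beta_2)x^{p-1}-(b_1-b_2)q(x)^{p-1}.$$
Consequently $xq(x)F'(x)=Q(x,x^p)$, where
$$Q(x,y)=(\beta_1-\beta_2)\,y\,q(x)-(b_1-b_2)\,x\,(y-\beta_1)(y-\beta_2)$$
has total degree $3$. We also have
$$q(x)F'(x)\equiv\rho\pmod{x^{p-1}},\qquad\text{where }\rho=-(b_1-b_2)\beta_1\beta_2\ne0.\tag{3.2}$$

(ii) Let $J=\lfloor p^{1/3}\rfloor$ and $I=\lfloor J^2/11\rfloor$. Then $J\le I$ and $IJ\le p$. Consider the polynomials $\Psi(x,y,z)$ over $\mathbb F_{p^2}$ with
$$\deg_x\Psi<I,\qquad\deg_y\Psi<J,\qquad\deg_z\Psi<J.$$
The derivation $\mathcal D=xq(x)\,\partial_x+Q(x,y)\,\partial_z$ raises the total degree in $x$ and $y$ by at most $3$. So for $0\le j<I$ the Laurent polynomial $(\mathcal D^j\Psi)(x,x^\varepsilon,0)$ has all its exponents strictly between $-5I$ and $5I$.

Requiring these $I$ Laurent polynomials to vanish imposes fewer than $10I^2$ linear conditions. There are $IJ^2\ge11I^2$ coefficients, so some $\Psi\ne0$ satisfies all the conditions.

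Put $f(x)=\Psi(x,x^p,F(x))$. Then
$$\Big(xq(x)\frac d{dx}\Big)^jf(x)=(\mathcal D^j\Psi)(x,x^p,F(x)).$$
If $u$ is a solution of (3.1), then $u^p=u^\varepsilon$ and $F(u)=0$, so the right-hand side vanishes at $u$ for all $j<I$. As $uq(u)\ne0$ and $I\le p$, it follows that $(x-u)^I$ divides $f$. Provided that $f\ne0$, the number of solutions is at most
$$\frac{\deg f}I\le\frac{I+3pJ}I\ll p^{2/3}.$$

(iii) It remains to prove that $f\ne0$. Suppose that $f=0$. Let $\Psi_0(x,z)\ne0$ be the coefficient of the lowest power of $y$ that occurs in $\Psi$. Then $\Psi_0(x,F(x))\equiv0\pmod{x^p}$.

Put $w=(x-b_1)/(x-b_2)$, and let $V$ be the space spanned by the functions $w^iz^j$ with $0\le i<I$ and $0\le j<J$. It contains
$$H=(x-b_2)^{1-I}\Psi_0(x,z)\ne0.$$
The derivation $\partial=q(x)\,\partial_x+\rho\,\partial_z$ preserves $V$, because $\partial w=(b_1-b_2)w$. By (3.2), every $H_1\in V$ satisfies
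$$q(x)\frac d{dx}H_1(x,F(x))\equiv(\partial H_1)(x,F(x))\pmod{x^{p-1}}$$
in $\mathbb F_{p^2}[[x]]$. Induction now shows that $(\partial^jH)(x,F(x))\equiv0\pmod{x^{p-j}}$ for $0\le j<p$.

Since $\dim V=IJ\le p$, the functions $\partial^jH$ with $0\le j<p$ span a nonzero $\partial$-stable subspace $V_0$ of $V$. Every element of $V_0$ vanishes at the point $(x,z)=(0,F(0))$.

On the span of $w^i,w^iz,\ldots,w^iz^{J-1}$ the operator $\partial$ acts as $i(b_1-b_2)+\rho\,\partial_z$. As $I,J\le p$ and $\rho\ne0$, the eigenvalues $i(b_1-b_2)$ are distinct and the only eigenvectors of $\partial$ in $V$ are the multiples of the $w^i$. So $V_0$ contains some $w^i$. But $w(0)=b_1/b_2\ne0$, which is a contradiction. $\square$

**Lemma 3.2.** *Let $\phi\in\mathrm{PGL}_2(\mathcal O)$, and assume that $X=\{\phi[u]:u\in T_\varepsilon\}$ is contained in $\mathbb P^1(\mathbb Z_p)$. Then $X$ is a $K$-generic section, where $K$ is an absolute constant.*

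*Proof.* The points of $X$ are distinct modulo $p$ because $\bar\phi$ is injective. Let $Z=\{\bar\phi(0),\bar\phi(\infty)\}$, and let $\mathcal E$ be the set of $g\in G$ with $gZ\cap Z\ne\emptyset$. The orbits of $G$ on $\mathbb P^1(\mathbb F_{p^2})$ have at least $p+1$ points, so each stabilizer has order at most $p(p-1)$. Hence $|\mathcal E|\le4p^2$.

Let $\gamma\in\mathrm{PGL}_2(\mathbb Z_p)$ with $\bar\gamma\notin\mathcal E$. The reduction of $\phi^{-1}\gamma\phi$ sends neither $0$ nor $\infty$ into $\{0,\infty\}$. Thus all four entries of its matrix are units, and
$$\phi^{-1}\gamma\phi(z)=B_0\,\frac{z-B_1}{z-B_2}$$
with $B_0,B_1,B_2$ as in Lemma 3.1. If $\gamma\phi[u]\equiv\phi[v]\pmod{p^2}$ with $u,v\in T_\varepsilon$, then $\phi^{-1}\gamma\phi[u]\equiv[v]\pmod{p^2}$. Therefore $u\ne b_1,b_2$ and (3.1) holds. Lemma 3.1 completes the proof. $\square$

## 4. Proofs of Theorem 1.1 and Corollaries 1.1–1.2

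For $u\in T_\varepsilon\setminus\{1\}$ put $\ell(u)=\lambda(1-[u])$. Since $\lambda$ vanishes on roots of unity,
$$\lambda([u]-[v])=\ell(u/v)=\ell(v/u)\qquad\text{for distinct }u,v\in T_\varepsilon.\tag{4.1}$$
By (2.1) we have $\ell(u)^p=\ell(u^\varepsilon)=\ell(u)$, so $\ell(u)\in\mathbb F_p$.

**Lemma 4.1.** *If $u\in T_\varepsilon\setminus\{1\}$, then $S_p(2-u-u^{-1})=-2\ell(u)$ in $\mathbb F_p$.*

*Proof.* The right-hand side of (1.1) is a polynomial in $m$ with integer coefficients. So (1.1) holds for every $m\in\mathbb Z_p^\times$. Write $U=[u]$, and take
$$m=U+U^{-1}-2=\frac{(U-1)^2}U.$$
This unit is fixed by $\sigma$, and hence lies in $\mathbb Z_p^\times$. The roots of $x^2-mx-m$ are $\alpha=U-1$ and $\beta=U^{-1}-1$. By (2.1),
$$\frac{\alpha^p+\beta^p}{m^p}=\frac{U^p-1}{(U-1)^p}=\frac{\sigma(U-1)}{(U-1)^p}\equiv1+p\,\ell(u)\pmod{p^2}.$$
So the right-hand side of (1.1) is congruent to $-m\,\ell(u)$ modulo $p$. The left-hand side equals $mS_p(-m)/2$, and the result follows. $\square$

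**Lemma 4.2.** *Let $z_1,\ldots,z_n$ be complex numbers of modulus $1$, and put $\mu_j=n^{-1}\sum_{i=1}^nz_i^j$. Let $C>0$ and $N=\lceil2^{16}C\rceil$. If $\sum_{j=0}^N|\mu_j|^{16}\le C$, then $|\mu_1|\le1-1/(2N^2)$.*

*Proof.* After rotating all the $z_i$ we may assume that $\mu_1\ge0$. The inequality $1-\cos j\vartheta\le j^2(1-\cos\vartheta)$ gives $\operatorname{Re}\mu_j\ge1-j^2(1-\mu_1)$. If the conclusion were false, we would have $|\mu_j|\ge1/2$ for $0\le j\le N$. Then $\sum_{j=0}^N|\mu_j|^{16}\ge2^{-16}(N+1)>C$, contrary to the hypothesis. $\square$

*Proof of Theorem 1.1.* Fix $\varepsilon\in\{1,-1\}$. If $\varepsilon=1$, let $\phi$ be the identity. If $\varepsilon=-1$, choose $\delta\in\mathcal O^\times$ with $\sigma\delta=-\delta$, and let
$$\phi(z)=\delta\,\frac{1+z}{1-z}.$$
As $\sigma[u]=[u]^\varepsilon$, in both cases $\sigma$ fixes $\phi[u]$ for every $u\in T_\varepsilon$. By Lemma 3.2, the set $X=Y=\{\phi[u]:u\in T_\varepsilon\}$ is a $K$-generic section with $K$ absolute.

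For $t\in\mathbb F_p$ and $\chi=\chi_{1,t}$, define
$$h_\chi(\phi[u],\phi[v])=\begin{cases}e_p(t\ell(u/v))&\text{if }u\ne v,\\0&\text{if }u=v.\end{cases}$$
Condition (2.7) follows from (4.1) and the invariance of the cross-ratio under $\phi$. Since $T_\varepsilon$ is a group, the sum of all the values of $h_\chi$ is $(p-\varepsilon)\Phi_\varepsilon(t)$, where
$$\Phi_\varepsilon(t)=\sum_{u\in T_\varepsilon\setminus\{1\}}e_p(t\ell(u)).$$
Corollary 2.1 therefore yields
$$\sum_{t\in\mathbb F_p}\Big|\frac{\Phi_\varepsilon(t)}p\Big|^{16}\ll1.\tag{4.2}$$

Let $m\in\mathbb F_p^\times$. If $m\ne4$, the equation $2-u-u^{-1}=m$ has two roots, and they lie together in exactly one of $T_1$ and $T_{-1}$. If $m=4$, its only root is $u=-1$, which lies in both groups. So Lemma 4.1 gives
$$W_p(t)=\frac{\Phi_1(-2t)+\Phi_{-1}(-2t)}{2(p-1)},$$
and (1.2) follows from (4.2).

To prove (1.3), let $p\nmid t$ and $N=\lceil2^{16}C\rceil$. If $p>N$, the residues $0,t,\ldots,Nt$ are distinct. Applying Lemma 4.2 to the numbers $e_p(tS_p(m))$, we get $|W_p(t)|\le1-1/(2N^2)$.

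Only finitely many pairs $(p,t)$ remain, and it is enough to see that $|W_p(t)|<1$ for each of them. Since $p\mid\binom{2k}k$ for $p/2<k<p$, the sum $S_p(m)$ is a polynomial in $1/m$ of degree at most $(p-1)/2$. Its linear coefficient is $2$. Hence $S_p$ is not constant on $\mathbb F_p^\times$, and $|W_p(t)|<1$. $\square$

*Proof of Corollary 1.1.* By the Erdős–Turán inequality (see [6, Chapter 2]), there is an absolute constant $C_1\ge1$ such that
$$D_p(a)\le C_1\Big(\frac1H+E_H(a)\Big),\qquad\text{where }E_H(a)=\sum_{h=1}^H\frac{|W_p(ah)|}h,$$
for every positive integer $H$. When $H<p$, Minkowski's inequality and (1.2) give
$$\Big(\sum_{a\in\mathbb F_p^\times}E_H(a)^{16}\Big)^{1/16}\le C^{1/16}(1+\log H).\tag{4.3}$$

(i) Take $H=\lceil2C_1/\eta\rceil$. If $H\ge p$, then $p\ll1/\eta$ and the assertion is trivial. Otherwise $D_p(a)>\eta$ implies that $E_H(a)>\eta/(2C_1)$. By (4.3), this happens for $O(\eta^{-16}\log^{16}(2/\eta))$ values of $a$.

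(ii) Take $H=|A|<p$. By Hölder's inequality and (4.3), the mean of $E_H(a)$ over $A$ is $O(|A|^{-1/16}\log(2|A|))$. The term $1/H$ is no larger than this. $\square$

*Proof of Corollary 1.2.* By orthogonality,
$$\frac{pR}{(p-1)^n}-1=\sum_{t=1}^{p-1}e_p(-tb)\prod_{i=1}^nW_p(a_it).$$
We bound the last $n-16$ factors by (1.3). By Hölder's inequality and (1.2), the sum over $t$ of $\prod_{i=1}^{16}|W_p(a_it)|$ is at most $C$. $\square$

## 5. Proof of Theorem 1.2

Take $X=\{a[u]:u\in T_1\}$ and $Y=\{[v]:v\in T_1\}$. By Lemma 3.2, both are $K$-generic sections with $K$ absolute. For each character $\chi$ modulo $p^2$ put
$$h_\chi(x,y)=\chi\Big(\frac{a(x-y)}x\Big).$$
This has modulus $1$ when $\bar x\ne\bar y$, vanishes otherwise, and satisfies (2.7).

We have $h_\chi(a[u],[v])=\chi(a-[v/u])$. Also $[\bar x]\equiv x^p\pmod{p^2}$ for every integer $x$ prime to $p$. So the sum of all the values of $h_\chi$ is
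$$(p-1)\sum_{x=1}^{p-1}\chi(a-x^p),$$
and Corollary 2.1 gives (1.4).

The sum in (1.5) has exactly $p-2$ nonzero terms. Since $p/(p-2)\le3$, estimate (1.4) remains true if we replace $1/p$ by $1/(p-2)$ and $C'$ by $C''=3^{16}C'$. Put $N=\lceil2^{16}C''\rceil$, and let $\chi$ be nonprincipal. There are three cases.

- If $p\le N$, then the sum has modulus at most $p-2\le(1-2/N)p$.
- If $\chi$ is induced by a character modulo $p$, then the sum equals $-\chi(a)$, which has modulus $1\le p/3$.
- Otherwise $p>N$ and $p$ divides the order of $\chi$, so the characters $\chi^0,\chi^1,\ldots,\chi^N$ are distinct. Lemma 4.2 then bounds the modulus of the sum by $(1-1/(2N^2))(p-2)$.

In each case (1.5) holds with a suitable absolute constant $c'>0$. $\square$
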